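\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\tu}{\tilde{u}}

\begin{document}

\title{The Toda$_2$ chain without $R$-matrices.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the ultralocalisation and the quantum integrability of the Toda$_2$ chain by means of two
factorisations of $2\times2$ matrices and an involution on pairs of binary words.
\end{abstract}

\section{Introduction}

The Toda chain carries a second, quadratic, Poisson bracket \cite{Adl79}. The same bracket governs the
Wronskians of the lattice exchange algebra, which provide a discrete form of the Virasoro algebra
\cite{Ba90}. Babelon, Kozlowski and Pasquier \cite{BKP18} used this fact to quantise the model, which they
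named the Toda$_2$ chain. Their main result concerns a non-ultralocal transfer matrix $\tau(\la)$ with three
free parameters, and has two parts: the $\tau(\la)$ commute with each other, and, once written in canonical
operators, they are equivalent to the transfer matrices of an ultralocal chain.

In \cite{BKP18}, commutativity comes from the Freidel--Maillet formalism \cite{FM91}. This takes three
exchange relations involving four $4\times4$ structure matrices, two quadratic compatibility equations,
and the general construction of commuting traces. Ultralocalisation comes from an operator-valued gauge
transformation (see also \cite{Ku02}), after which the traces are expanded so as to remove the boundary
terms. In the canonical realisation one can also infer commutativity from ultralocalisation, since the
resulting Lax matrix is of Bazhanov--Stroganov type \cite{BS90}. That is the shortest earlier route known
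to us for the whole family. It requires an $R$-matrix and the verification of a $4\times4$ operator identity.

The proof given here uses no $4\times4$ matrix and quotes no integrability theorem. Each Lax matrix is the
product of two one-site matrices, and ultralocalisation amounts to moving the brackets in the monodromy
matrix. A second factorisation writes the $k^{\rm th}$ Hamiltonian as a sum of monomials labelled by the
cyclic binary words with $2k$ changes of letter. Exchanging pieces of two words then matches $H_kH_l$ with
$H_lH_k$ term by term. The argument covers every length and every $q$, allows the three parameters to vary
from site to site, and gives commutativity in the abstract algebra of the model.

Several ingredients are borrowed. Our triangular factor $U_n$ is, up to a constant conjugation, the gauge
matrix of \cite{BKP18}, although we never have to invert it. Factorisations of ultralocal Lax matrices go
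back to \cite{BS90}, see also \cite{DKK05}. Goncharov and Kenyon \cite{GK13} proved the commutativity of dimer
Hamiltonians by exchanging parts of two configurations, and their systems include the classical XXZ chains
\cite{MS19}. The argument closest to ours is that of Mann, Elman, Wood and Chapman \cite{MEWC24}, who apply
such an exchange to sums over independent sets, generalising the charges of \cite{Fe14}. On a cycle, these
sums were recently identified with a Bazhanov--Stroganov transfer matrix \cite{LLB26}. They correspond to
words with no two adjacent $1$'s, that is, to the case $d_1=d_3=0$ below. What we add is the reduction of the
full family of \cite{BKP18} to unrestricted words, and an exchange rule which works for these.

Section \ref{sec:model} defines the model and states its integrability. Ultralocalisation is stated and
proved in Section \ref{sec:ultra}. Section \ref{sec:words} contains the expansion over words and the proof
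of integrability.

\section{The quantum Toda$_2$ transfer matrix}
\label{sec:model}

Throughout, $N\geq1$, site indices and Kronecker symbols are read modulo $N$, $q^{1/2}$ is any non-zero
complex number, and $p=q^2$. The rows and columns of $2\times2$ matrices are labelled by $0$ and $1$, the
symbol $\tr$ denotes the sum of the diagonal entries, and $D(x)=\operatorname{diag}(1,x)$.

The variables $P_n,Q_n$ of the chain obey \cite{BKP18}
\begin{gather*}
Q_nQ_m=q^{\frac12(\de_{n+1,m}-\de_{n,m+1})}Q_mQ_n\,,\qquad
P_nQ_m=q^{\de_{n,m}-\de_{n,m+1}}Q_mP_n\,,\\
[P_n,P_m]=(q^{\frac32}-q^{-\frac12})\,(Q_n^2\,\de_{n+1,m}-Q_m^2\,\de_{n,m+1})\,.
\end{gather*}
Only $P_n$ and $Y_n=q^{-1/2}Q_n^2$ enter the transfer matrix. It is therefore enough to work in the algebra
$\mathcal A$ with generators $P_n,Y_n$ and relations
\begin{equation}
\begin{gathered}
Y_nY_m=p^{\de_{n+1,m}-\de_{n,m+1}}Y_mY_n\,,\qquad
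P_nY_m=p^{\de_{n,m}-\de_{n,m+1}}Y_mP_n\,,\\
[P_n,P_m]=(p-1)\,(Y_n\,\de_{n+1,m}-Y_m\,\de_{n,m+1})\,.
\end{gathered}
\label{algebra}
\end{equation}
Attach arbitrary complex numbers $a_n,b_n,c_n$ to each site and set, for $\eps\in\{1,p\}$,
\begin{gather*}
l_n(\la)=\begin{pmatrix}\la-P_n&-1\\ q^{\frac12}Y_n&0\end{pmatrix},\\
M_n^{(\eps)}(\la)=\begin{pmatrix}1&q^{-\frac12}\eps^{-1}c_n\la\\
(1-a_n)\la&q^{-\frac12}(\eps+b_n\la+\eps^{-1}c_n\la^2)\end{pmatrix}.
\end{gather*}
Up to scalar factors, $M^{(1)}$ and $M^{(p)}$ are the general bulk and boundary matrices $M_0$ and
$\widetilde M_0$ of \cite{BKP18}. The transfer matrix is
\begin{equation}
\tau(\la)=q^{-1}\tr\big[\,l_NM_N^{(1)}\cdots\, l_2M_2^{(1)}\;l_1M_1^{(p)}\,\big]\,.
\label{tau}
\end{equation}
The three-parameter family of \cite{BKP18} is the homogeneous case
\begin{equation}
a_n=q^2\,,\qquad b_n=q^3d_1\,,\qquad c_n=q^4d_2d_3\,,
\label{parameters}
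\end{equation}
for which $M^{(1)}=G_0$ and $q^{-1}M^{(p)}=\widetilde G_0\,q^{-\sigma^z}$ in the notation used there. The
first part of the result reads as follows.

\medskip\noindent
{\bf Integrability.} {\it For all values of the $a_n,b_n,c_n$, and all $\la,\mu$, one has in $\mathcal A$}
\begin{equation}
\tau(\la)\,\tau(\mu)=\tau(\mu)\,\tau(\la)\,.
\label{commute}
\end{equation}

\section{Weyl pairs and ultralocalisation}
\label{sec:ultra}

Let $\mathcal W$ be the algebra generated by $u_n^{\pm1},v_n$, where generators at different sites commute
and
\begin{equation}
v_nu_n=p\,u_nv_n\,,\qquad\text{equivalently}\qquad u_n^{-1}v_n=p\,v_nu_n^{-1}\,.
\label{weyl}
\end{equation}
Its ordered monomials form a basis. Let $d$ be a central indeterminate and put $w_n=d\,u_{n+1}^{-1}u_n$. Then
\begin{equation}
P_n\mapsto v_n+w_n\,,\qquad Y_n\mapsto v_{n+1}w_n
\label{realisation}
\end{equation}
{\it defines an injective homomorphism $\mathcal A\to\mathcal W[d]$.} This is the Toda--Volterra map; for its
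injectivity on the infinite lattice, see \cite{CMW25}.

Indeed, by \eqref{weyl}, moving either $v_n$ or $w_n$ from the left to the right of $v_{m+1}w_m$ produces the
factor $p^{\de_{n,m}-\de_{n,m+1}}$. This gives the first two relations \eqref{algebra}. The third follows
from $[w_n,v_m]=(p-1)\de_{n+1,m}\,v_{n+1}w_n$, valid for $n\neq m$. Next, the ordered monomials
$\prod_nP_n^{k_n}\prod_nY_n^{m_n}$ span $\mathcal A$, by induction on the number of $P$'s. The term of lowest
degree in $d$ in the image of such a monomial is a power of $p$ times
\[
d^{\,m_1+\dots+m_N}\prod_n v_n^{\,k_n+m_{n-1}}\,u_n^{\,m_n-m_{n-1}}\,.
\]
These exponents determine the $m_n$, through their sum and their differences, and then the $k_n$. The lowest
terms are thus linearly independent, and so are the images.

The realisation of \cite{BKP18} is obtained by setting $d=1$ and
\[
u_n=e^{\frac{2\pi}{\omega_2}x_n}\,,\qquad v_n=e^{-\omega_1X_n}\,,\qquad
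[x_n,X_m]=\mathrm i\,\de_{n,m}\,,\qquad q=e^{\mathrm i\pi\omega_1/\omega_2}\,.
\]
For $d_2=e^{-2\pi\kappa_2/\omega_2}$, let
$V=\prod_ne^{\frac{2\mathrm i\pi\kappa_2}{\omega_1\omega_2}x_n}e^{\mathrm i\kappa_2X_n}$. Conjugation by $V$
translates $x_n$ and $X_n$, and acts as the automorphism $u_n\mapsto d_2^{-1}u_n$, $v_n\mapsto d_2^{-1}v_n$.
We can now state the second part of the result.

\medskip\noindent
{\bf Ultralocalisation.} {\it Let $f_n(v)=a_n+b_nv+c_nv^2$. Under \eqref{realisation},
\begin{equation}
q\,\tau(\la)=\tr\big[\LL_N\cdots\LL_1\big]\,,\qquad
\LL_n(\la)=\begin{pmatrix}a_n\la-v_n&-\la f_n(v_n)\,u_n^{-1}\\
d\,u_n&d\,(p^{-1}c_n\la v_n-1)\end{pmatrix}.
\label{ultra}
\end{equation}
In particular, for $d=1$ and the parameters \eqref{parameters},
\begin{equation}
d_2^N\,q\;V\,\tau(q^{-2}d_2^{-1}\la)\,V^{-1}=t_{\rm loc}(\la)\equiv\tr\big[L_N(\la)\cdots L_1(\la)\big]\,,
\label{ultraBKP}
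\end{equation}
where}
\[
L_n(\la)=\begin{pmatrix}\la-v_n&q^2\la\,(d_2+qd_1v_n+q^2d_3v_n^2)\,u_n^{-1}\\
-q^{-2}u_n&-d_2+\la d_3v_n\end{pmatrix}.
\]

To prove this, introduce the one-site matrices
\[
U_n=\begin{pmatrix}1&-u_n^{-1}\\0&v_nu_n^{-1}\end{pmatrix},\qquad
K_n^{(\eps)}=\begin{pmatrix}a_n\la-v_n&-\eps-b_n\la-\eps^{-1}c_n\la\,v_n\\
d\,u_n&\eps^{-1}c_n\la\,d\,u_n\end{pmatrix}.
\]
The matrix $U_{n+1}$ fixes $\binom10$ and, by \eqref{realisation}, sends $\binom{-v_n}{d\,u_n}$ to
$\binom{-P_n}{Y_n}$. Hence
\begin{equation}
U_{n+1}K_n^{(\eps)}
=\begin{pmatrix}a_n\la-P_n&-\eps-b_n\la-\eps^{-1}c_n\la P_n\\Y_n&\eps^{-1}c_n\la Y_n\end{pmatrix}
=D(q^{-\frac12})\,l_nM_n^{(\eps)}\,D(q^{\frac12})\,.
\label{fact1}
\end{equation}
The two factors living on the same site combine into $\LL_n$ in two ways. Dropping the site index,
\begin{equation}
\sum_iK^{(1)}_{ki}\,U_{ij}\;=\;\LL_{kj}\;=\;\sum_iU_{ij}\,K^{(p)}_{ki}\,.
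\label{twoways}
\end{equation}
For $j=0$ this is immediate. For $j=1$ and $k=0,1$ it reads
\begin{align*}
\big[v-a\la-(1+b\la+c\la v)v\big]u^{-1}&=\LL_{01}=u^{-1}(v-a\la)-vu^{-1}(p+b\la+p^{-1}c\la v)\,,\\
d\,u\,(c\la v-1)\,u^{-1}&=\LL_{11}=-d+d\,p^{-1}c\la v\,,
\end{align*}
and both lines follow from \eqref{weyl}.

Insert \eqref{fact1} into \eqref{tau}. The constant conjugation drops out of the trace, and the first
equality in \eqref{twoways} turns the inner factors into $B=\LL_N\cdots\LL_2$ (the identity if $N=1$). The
entries of $B$ commute with the operators at site $1$, so the second equality gives
\[
q\,\tau(\la)=\tr\big[U_1B\,K_1^{(p)}\big]
=\sum_{j,k}B_{jk}\sum_i(U_1)_{ij}\,(K_1^{(p)})_{ki}=\tr\big[B\,\LL_1\big]\,.
\]
This is \eqref{ultra}. For $d=1$ and the parameters \eqref{parameters}, substitution shows that
\begin{equation}
d_2\,V\LL_n(q^{-2}d_2^{-1}\la)V^{-1}=D(-p)\,L_n(\la)\,D(-p)^{-1}\,,
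\label{rescale}
\end{equation}
whence \eqref{ultraBKP}.

\section{Binary words and commuting Hamiltonians}
\label{sec:words}

Since \eqref{realisation} is injective, \eqref{commute} will follow once we know that the coefficients of
\[
\tr\big[\LL_N(\la)\cdots\LL_1(\la)\big]=\sum_{k=0}^N(-1)^k\la^{N-k}H_k
\]
commute in $\mathcal W[d]$. We may check this in the larger algebra of skew Laurent polynomials in the $u_n$
with coefficients in $\mathbb C(v_1,\dots,v_N)[d]$.

\medskip\noindent
{\bf Expansion over words.}
Write $f_n(v)=(\alpha_n+\alpha_n'v)(\beta_n+\beta_n'v)$ with a non-zero second factor, as one can for any
complex polynomial of degree at most two. The elements $\tu_n=u_n(\beta_n+\beta_n'v_n)^{-1}$ satisfy the same
relations as the $u_n$. In terms of them, dropping the site index again,
\begin{align}
\LL&=D(d\tu)\begin{pmatrix}\alpha\beta\la-v&-\la(\alpha+\alpha'v)\\
\beta+\beta'v&\alpha'\beta'\la v-1\end{pmatrix}D(\tu)^{-1}\nonumber\\
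&=\la\;D(d\tu)\begin{pmatrix}\alpha&-1\\ \la^{-1}&\beta'\end{pmatrix}D(v)
\begin{pmatrix}\beta&-1\\ \la^{-1}&\alpha'\end{pmatrix}D(\tu)^{-1}\,.
\label{fact2}
\end{align}
In the trace, call $s_{2n+1},s_{2n},s_{2n-1}$ the indices carried, from left to right, by the three diagonal
matrices of $\LL_n$. The trace becomes a sum over cyclic words $s\in\{0,1\}^{\mathbb Z/2N\mathbb Z}$, in which
the diagonal matrices contribute
\[
Z(s)=\prod_{n=1}^N(d\tu_n)^{s_{2n+1}}\,v_n^{\,s_{2n}}\,\tu_n^{-s_{2n-1}}\,.
\]
Each of the $2N$ bonds $(j,j+1)$ contributes one entry of a numerical matrix. Say that the bond is a
\emph{wall} of $s$ if $s_j\neq s_{j+1}$. Around the cycle, the walls contribute $-1$ and $\la^{-1}$
alternately. The other bonds contribute diagonal entries, which do not depend on $\la$; let $W(s)$ be their
product. Then
\begin{equation}
H_k=\sum_{s\text{ with }2k\text{ walls}}W(s)\,Z(s)\,.
\label{Hk}
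\end{equation}
The definition of $Z$ makes sense for any integer sequence. By \eqref{weyl},
\begin{equation}
(\tu^{i}v^{j}\tu^{-k})(\tu^{i'}v^{j'}\tu^{-k'})=p^{\,ji'+kj'}\,\tu^{i+i'}v^{j+j'}\tu^{-k-k'}\,,
\label{onesite}
\end{equation}
so that
\begin{equation}
H_kH_l=\sum_{s,s'}W(s)W(s')\,p^{\langle s,s'\rangle}\,Z(s+s')\,,\qquad
\langle s,s'\rangle=\sum_js_j\,s'_{j+1}\,,
\label{product}
\end{equation}
where $s$ has $2k$ walls and $s'$ has $2l$ walls.

\medskip\noindent
{\bf The exchange.} {\it There is an involution on pairs of words $(s,s')$ which interchanges their numbers of
walls and preserves $s+s'$, $W(s)W(s')$ and $\langle s,s'\rangle$.}

\medskip
If $s$ and $s'$ differ at every position, they have the same walls, and we leave the pair fixed. Otherwise,
the positions where they differ split into maximal arcs, each with two boundary bonds. A boundary bond is a
wall of exactly one of the two words. Any other bond is a wall of both or of neither. Call an arc
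\emph{one-sided} if its two boundary walls belong to the same word. The rule is:
\begin{center}
\emph{exchange the letters of $s$ and $s'$ on every one-sided arc.}
\end{center}

This preserves $s+s'$, and hence the arcs. It hands the two boundary walls of each one-sided arc over to the
other word, and moves no other wall. It is therefore an involution. The walls which stay in place are equally
numerous in the two words, because each remaining arc gives one boundary wall to each. So the numbers of walls
are interchanged.

No bond meets two different arcs. On a bond which meets an exchanged arc, the pairs $(s_j,s_{j+1})$ and
$(s'_j,s'_{j+1})$ trade places; this includes the boundary bonds, since the words agree just outside the arc.
Thus $W(s)W(s')$ is preserved.

Finally, exchanging the arc $\{i,\dots,m\}$ changes $\langle s,s'\rangle$ by
$\sum_{j=i-1}^{m}(s'_js_{j+1}-s_js'_{j+1})$. On the arc $s'_j=1-s_j$, so the inner terms equal $s_{j+1}-s_j$
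and telescope. The change is
\[
s_{i-1}(2s_i-1)+(s_m-s_i)+(1-2s_m)s_{m+1}=(s_{m+1}-s_m)^2-(s_i-s_{i-1})^2\,.
\]
It vanishes for a one-sided arc, since $s$ then has a wall at both ends or at neither. The involution thus has
all the stated properties.

\medskip
Applied to \eqref{product}, the involution maps the terms of $H_kH_l$ bijectively onto equal terms of
$H_lH_k$. This proves \eqref{commute}. By \eqref{ultraBKP}, the $t_{\rm loc}(\la)$ commute as well when
$d_2\neq0$, and hence for all $d_2$, on which they depend polynomially. The proof is now complete. We end with
two complements, neither of which was used above.

\medskip\noindent
{\bf Special cases.}
Let $N\geq2$ and $d_3=0$. For $d_2\neq0$, the matrix $L_n$ is conjugate, by a constant diagonal matrix, to
$\LL_n$ with $d=d_2$, $\alpha=\beta=1$, $\alpha'=qd_1/d_2$ and $\beta'=0$. In a word of non-zero weight, a
maximal run of $1$'s is then $\{2n\}$, $\{2n-1\}$ or $\{2n-1,2n\}$. These runs contribute respectively
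\[
v_n\,,\qquad d_2\,u_n^{-1}u_{n-1}\,,\qquad qd_1\,v_nu_n^{-1}u_{n-1}\,.
\]
By \eqref{Hk}, the $k^{\rm th}$ Hamiltonian of $t_{\rm loc}$ is the sum of the products of $k$ such terms with
disjoint, non-adjacent supports. This remains true at $d_2=0$, and describes all the Hamiltonians of the three
models singled out in \cite{BKP18}.

\smallskip
$\bullet$ {\bf $q$-Toda} ($d_2=0$). The second kind of run is absent.

$\bullet$ {\bf Toda$_2$} ($d_1=0$). The third kind is absent, which leaves the sums over independent sets of
\cite{MEWC24,LLB26}.

$\bullet$ {\bf $q$-oscillator} ($d_1=-q^{-1}$, $d_2=1$). All three kinds occur.

\medskip\noindent
{\bf The Yang--Baxter relation.}
This relation can also be recovered from \eqref{fact2}, by using a symmetrising basis in the spirit of
\cite{MSS96}. Both numerical factors in \eqref{fact2} have the form
$C(z)=\left(\begin{smallmatrix}x&-1\\z&y\end{smallmatrix}\right)$. Put $z=\la^{-1}$ and $z'=\mu^{-1}$. By
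\eqref{onesite}, $\LL(\la)\otimes\LL(\mu)$ is $\la\mu$ times a product of three matrices of the form
$D\otimes D$ and two of the form $\widehat C_{ii',jj'}=p^{\,ji'}C(z)_{ij}C(z')_{i'j'}$. For generic $\la,\mu$,
take the basis $e_{00}$, $g=z'e_{01}+ze_{10}$, $h=pe_{01}+e_{10}$, $e_{11}$. The matrices $D\otimes D$ are
unchanged in it, while
\begin{align*}
\widehat Ce_{00}&=x^2e_{00}+xg+zz'e_{11}\,,\\
\widehat Cg&=-x(z+z')e_{00}+xy\,g-zz'h+(1+p)yzz'e_{11}\,,\\
\widehat Ch&=-(1+p)x\,e_{00}-pg+xy\,h+py(z+z')e_{11}\,,\\
\widehat Ce_{11}&=e_{00}-yh+py^2e_{11}\,.
\end{align*}
All coefficients are symmetric in $z,z'$. Hence
$\check R\,[\LL(\la)\otimes\LL(\mu)]=[\LL(\mu)\otimes\LL(\la)]\,\check R$, where $\check R$ fixes
$e_{00},h,e_{11}$ and sends $g$ to $ze_{01}+z'e_{10}$. This $\check R$ is the twisted $R$-matrix of
\cite{BKP18} followed by the permutation of the two factors. It depends only on $\la/\mu$ and commutes with
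$D\otimes D$, so the relation passes to $L_n$ by \eqref{rescale}, and to $d_2=0$ by polynomiality.

\section*{Conclusion}

Both parts of the result of \cite{BKP18} follow from the factorisations \eqref{fact1} and \eqref{fact2} and
one exchange rule. The first factorisation explains the boundary matrix: passing from $\eps=1$ to $\eps=q^2$
compensates for the reversed order of the operators at the site where the trace is closed. The second gives
every Hamiltonian in closed form. Their commutativity uses nothing about the weights $W(s)$ except that they
are products over bonds, which is why the parameters can be chosen freely at each site.

\end{document}
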